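\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lapl}{\Delta}
\newcommand{\cint}{{\textstyle\int}}
\newcommand{\ass}[2]{{\upshape\bfseries (#1)}${}_{#2}$}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diver}{div}

\allowdisplaybreaks

\begin{document}

\title[Intrinsic Proofs of Tensorial Estimates]{Short intrinsic proofs of tensorial Besov estimates on evolving surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the six main theorems in Shao's paper on product, sharp trace, and elliptic estimates for tensor fields on a weakly regular foliation of surfaces.
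The starting point is that Nash's heat flow argument gives the sharp Bernstein inequality for tensors with no assumption on the curvature.
This replaces the reduction to Euclidean Littlewood-Paley theory.
A duality argument then replaces the conformal renormalization in the elliptic estimates, which we obtain for a range of exponents and for all four Hodge operators.
\end{abstract}

\maketitle

\section{Introduction} \label{sec.intro}

This paper concerns curved, tensorial versions of a few endpoint inequalities in two space dimensions.
Two flat models, both found in \cite{kl_rod:stt}, are
\begin{align*}
\| f g \|_{ B^0_{2,1} (\R^2) } &\lesssim ( \| f \|_{ H^1 (\R^2) } + \| f \|_{ L^\infty (\R^2) } ) \| g \|_{ B^0_{2,1} (\R^2) } \text{,} \\
\Big\| \int_0^1 \partial_t \phi \cdot \psi \, dt \Big\|_{ B^0_{2,1} (\R^2) } &\lesssim \| \phi \|_{ H^1 ( [0,1] \times \R^2 ) } \| \psi \|_{ H^1 ( [0,1] \times \R^2 ) } \text{.}
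\end{align*}
A third is the boundedness of $\nabla^2 \lapl^{-1}$ on $B^0_{2,1}$ of the round sphere.
Shao \cite{shao} extended these, along with several related estimates, to tensor fields on a surface whose metric depends on $t$ and is only weakly controlled.
His proofs raise two questions:
\begin{enumerate}
\item Can the product estimates be proved on the surface itself, without comparing its Littlewood-Paley theory to that of $\R^2$?
\item Can the elliptic estimates be proved for the given metric, without first changing it to improve its curvature?
\end{enumerate}
Both can be done, and the resulting arguments are much shorter.
The main result of \cite{shao} consists of six theorems, all of which we recover in full:
\begin{center}
\begin{tabular}{lll}
Estimates & In \cite{shao} & Here \\ \hline
Products on each leaf & Theorem 3.6 & Theorem \ref{thm.prod} \\
Non-integrated products & Theorem 5.4 & Theorem \ref{thm.nint} \\
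Integrated products & Theorem 5.5 & Theorem \ref{thm.int} \\
Sharp trace & Theorem 5.7 & Theorem \ref{thm.trace} \\
Elliptic and $L^\infty$ bounds & Theorems 6.8, 6.11 & Theorem \ref{thm.ell}
\end{tabular}
\end{center}
We assume only those consequences of Shao's hypotheses that our proofs use.
Each time we introduce a condition, we check that it follows from his.

\subsection{Motivations}

Estimates of this kind were introduced by Klainerman and Rodnianski \cite{kl_rod:cg, kl_rod:glp, kl_rod:stt} to control null hypersurfaces in vacuum spacetimes by their curvature flux.
Their proofs are intrinsic, and they rest on long commutator estimates for a Littlewood-Paley (L-P) theory built from the heat flow.
Wang \cite{wang} treated cones with a vertex, compared geometric with coordinate Besov norms, and proved the elliptic estimates up to error terms.

Shao isolated abstract hypotheses under which all of these estimates hold, and he removed the error terms.
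He also observed that a bound on a time antiderivative of the curl of the second fundamental form makes parallel frames more regular than coordinate frames.
We keep both his framework and this observation.
His proofs are the simplest earlier ones known to us, and later works such as \cite{alex_shao, cz_graf} rely on his results.

\subsection{Simplifying the Product Estimates}

A basic obstacle in \cite{kl_rod:stt} is the lack of the sharp Bernstein inequality $\| P_n F \|_{ L^\infty } \lesssim 2^n \| F \|_{ L^2 }$ for tensors.
It is derived in \cite{kl_rod:glp} and \cite[App. C]{shao} from a Bochner estimate, which needs an $L^2$-bound on the Gauss curvature.
No such bound is available for the given metric.
Shao therefore passes to scalar components in charts, proves the estimates on $\R^2$, and compares the two L-P theories \cite[Apps. A, B]{shao}.

However, the Bernstein inequality has nothing to do with curvature.
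The tensorial heat flow obeys the maximum principle, so Nash's argument \cite{nash} applies to it.
This is classical in spectral geometry; see \cite{hsu} for the domination of the tensorial heat flow by the scalar one, and \cite{bcf} for scalar product estimates derived from heat kernel bounds.
Our contribution is to use it in the present problem, as follows.
\begin{itemize}
\item Any operator which, along with its adjoint, is bounded on $H^1 \cap L^\infty$ is almost diagonal in frequency (Lemma \ref{thm.ortho}).
\item Multiplication is such an operator. This gives the product estimates on each leaf.
\item Parallel transport in $t$ is another. This reduces the remaining product estimates to a metric independent of $t$, for which $P_n$ commutes with $\partial_t$.
\end{itemize}
Pulling back by parallel transport is known in Ricci flow as Uhlenbeck's trick \cite{ham}.
The frequency-dependent integration by parts in Theorem \ref{thm.int} is from \cite{kl_rod:stt}, and the passage from that theorem to the sharp trace estimate follows \cite{kl_rod:stt, shao}.

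\subsection{Simplifying the Elliptic Estimates}

In \cite{shao}, the tensorial elliptic estimates take four steps.
One proves a scalar estimate, uses it to construct a conformal metric with curvature in $L^2$, develops a second elliptic theory for that metric, and transfers the results back by conformal invariance.

Here, the curvature is regarded as an element of $H^{-1/2}$, as in \cite{kl_rod:cg, wang}.
It is only ever paired with a product of two fields, and the product estimate already controls such a pairing.
A single duality argument then handles all the Hodge operators at once.
It covers Besov exponents $-1 < s < 1/2$, whereas \cite[Thm. 6.11]{shao} has $s = 0$, and it includes the operator $\mc{D}_2^\ast$, which the conformal method excludes.

\subsection{Outline of Paper}

Section \ref{sec.geom} proves the Bernstein and almost orthogonality estimates, and Section \ref{sec.fol} applies them to products.
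Section \ref{sec.cfol} treats parallel transport.
The time-dependent product estimates and the sharp trace theorem are in Section \ref{sec.thm}, and the elliptic estimates are in Section \ref{sec.curv}.

\subsection{Notations}

Throughout, $\mc{S}$ is a closed oriented surface, and all given metrics and fields are smooth.\footnote{Closedness is implicit in \cite{shao}, where the spectrum is discrete and integrations by parts produce no boundary terms.}
Constants in $\lesssim$ and $\simeq$ may depend on the constants in the hypotheses, on the ranks of the tensors, and on the exponents $s, s_1, s_2, \sigma$.
They never depend on the length $\delta$ of the time interval.
The exponents $a, p, p_1, p_2, q$ range over $[1, \infty]$.

We write $F \ast G$ for a fixed linear combination of contractions of $F \otimes G$ with the metric and the volume form.
Such contractions commute with $\nabla$ and with the L-P operators, so our estimates for $F \otimes G$ also apply to $F \ast G$.

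No result of \cite{shao} is assumed.
We use the Euclidean inequality $\| \phi \|_{ L^2 (\R^2) } \leq \| \partial \phi \|_{ L^1 (\R^2) }$ for compactly supported $\phi$, the maximum principle, the qualitative spectral and Fredholm theory of elliptic operators on closed manifolds, and standard identities of Riemannian geometry.

\section{Geometric Analysis} \label{sec.geom}

Let $h$ be a metric on $\mc{S}$, with volume form $\omega$, Levi-Civita connection $\nabla$, Bochner Laplacian $\lapl$, and Gauss curvature $\mc{K}$.
The pointwise and $L^2_x$ inner products of tensor fields are written $\langle F, G \rangle$ and $(F, G)$.

\subsection{Sobolev and Besov Norms}

Choose $\varsigma \in \mc{C}^\infty_c ( (1/4, 4) )$ such that $\sum_{n \in \Z} \varsigma ( 4^{-n} \lambda ) = 1$ for $\lambda > 0$, and set
\[ P_n = \varsigma ( - 4^{-n} \lapl ) \quad (n \geq 0) \text{,} \qquad P_{-1} = I - \sum_{n \geq 0} P_n \text{.} \]
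From now on, dyadic indices are at least $-1$.
We say that $F$ has \emph{frequency} $2^n$ if it is a sum of eigenfields of $-\lapl$ with eigenvalues in $(4^{n-1}, 4^{n+1})$, or in $[0, 1)$ when $n = -1$.
The $P_n$ are self-adjoint and uniformly bounded on $L^2_x$, and $P_n F$ has frequency $2^n$.
Define\footnote{Our $P_{-1}$ is the $P_{<0}$ of \cite{shao}. The choice of $\varsigma$ and the weight given to this lowest piece affect the norms only by bounded factors.}
\[ \| F \|_{ H^s_x } = \| (I - \lapl)^{s/2} F \|_{ L^2_x } \text{,} \qquad \| F \|_{ B^{a,s} } = \big\| ( 2^{sn} \| P_n F \|_{ L^2_x } )_n \big\|_{ \ell^a } \text{.} \]
Thus $\| F \|_{ H^1_x }^2 = \| \nabla F \|_{ L^2_x }^2 + \| F \|_{ L^2_x }^2$, and by duality $\| \nabla F \|_{ H^{-1}_x } \lesssim \| F \|_{ L^2_x }$.
The spectral theorem gives $\| F \|_{ B^{2,s} } \simeq \| F \|_{ H^s_x }$, as well as
\[ \| F \|_{ H^s_x } \simeq \| F \|_{ B^{a,s} } \simeq 2^{sn} \| F \|_{ L^2_x } \qquad \text{if $F$ has frequency $2^n$.} \]
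We use these facts without further comment.

\subsection{The Sharp Bernstein Inequality}

We say that $h$ satisfies \ass{s}{C} if its area is at most $C$, and if every scalar $\phi$ obeys
\begin{equation} \label{eq.sob} \| \phi \|_{ L^2_x } \leq C ( \| \nabla \phi \|_{ L^1_x } + \| \phi \|_{ L^1_x } ) \text{.} \end{equation}

\begin{remark}
The weakest condition in \cite{shao}, called \ass{r0}{}, provides an area bound, $N$ charts in which $h$ is uniformly comparable to the Euclidean metric, and a subordinate partition of unity $\eta_i$ with $| \nabla \eta_i | \lesssim 1$.
Applying the Euclidean inequality to each $\eta_i \phi$ gives \ass{s}{}.
\end{remark}

We will work with the norm
\[ \| F \|_{ \mc{A} } = \| \nabla F \|_{ L^2_x } + \| F \|_{ L^\infty_x } \text{.} \]
The Leibniz rule gives $\| F \ast G \|_{ \mc{A} } \lesssim \| F \|_{ \mc{A} } \| G \|_{ \mc{A} }$, and the area bound gives $\| F \|_{ H^1_x } \lesssim \| F \|_{ \mc{A} }$.

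\begin{lemma} \label{thm.bernstein}
Assume $h$ satisfies \ass{s}{C}.
Then every tensor field $F$ obeys
\begin{equation} \label{eq.L4} \| F \|_{ L^4_x }^2 \lesssim \| F \|_{ H^1_x } \| F \|_{ L^2_x } \text{.} \end{equation}
If $F$ has frequency $2^n$, then
\begin{equation} \label{eq.bernstein} \| F \|_{ \mc{A} } \lesssim 2^n \| F \|_{ L^2_x } \text{.} \end{equation}
\end{lemma}

\begin{proof}
Taking $\phi = |F|^2$ in \eqref{eq.sob} gives \eqref{eq.L4}.
Since $\| F \|_{ L^2_x }^3 \leq \| F \|_{ L^1_x } \| F \|_{ L^4_x }^2$, we deduce Nash's inequality,
\[ \| F \|_{ L^2_x }^2 \lesssim \| F \|_{ L^1_x } \| F \|_{ H^1_x } \text{.} \]
Let $E_z = e^{ z ( \lapl - I ) }$.
For any field $G$ we have $( \partial_z - \lapl ) | E_z G |^2 \leq 0$.
Hence $E_z$ is a contraction on $L^\infty_x$ and, being self-adjoint, on $L^1_x$.
If $\| G \|_{ L^1_x } = 1$, then $y (z) = \| E_z G \|_{ L^2_x }^2$ therefore satisfies
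\[ - y^\prime = 2 \| E_z G \|_{ H^1_x }^2 \gtrsim y^2 \text{,} \]
so that $y (z) \lesssim z^{-1}$.
Thus $E_z$ has norm $\lesssim z^{-1/2}$ from $L^1_x$ to $L^2_x$, and by duality from $L^2_x$ to $L^\infty_x$.
If $F$ has frequency $2^n$ and $z = 4^{-n}$, then $F = E_z G$ with $\| G \|_{ L^2_x } \lesssim \| F \|_{ L^2_x }$.
This bounds $\| F \|_{ L^\infty_x }$, and the bound for $\nabla F$ is already known.
\end{proof}

\subsection{Almost Orthogonality}

The next lemma is our substitute for the comparison with Euclidean space.

\begin{lemma} \label{thm.ortho}
Let $h, h^\prime$ satisfy \ass{s}{C}, and let $T$ be a linear map from tensor fields on $(\mc{S}, h)$ to tensor fields on $(\mc{S}, h^\prime)$.
Suppose $T$ and its $L^2_x$-adjoint $T^\ast$ have norm at most $\Lambda$ with respect to the $\mc{A}$-norms.
If $F$ has frequency $2^m$, then
\[ \| P_n T F \|_{ L^2_x } \lesssim \Lambda 2^{ -|n - m| } \| F \|_{ L^2_x } \text{.} \]
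\end{lemma}

\begin{proof}
By duality, it suffices to bound $(TF, G)$ for $G$ of frequency $2^n$.
By \eqref{eq.bernstein},
\[ | (TF, G) | \leq \| TF \|_{ H^1_x } \| G \|_{ H^{-1}_x } \lesssim \Lambda 2^{m - n} \| F \|_{ L^2_x } \| G \|_{ L^2_x } \text{.} \]
Writing $(TF, G) = (F, T^\ast G)$ gives the same bound with $m$ and $n$ exchanged.
\end{proof}

\section{Foliations} \label{sec.fol}

\subsection{Horizontal Fields}

Let $\mc{N} = [0, \delta] \times \mc{S}$, with first coordinate $t$.
A \emph{horizontal field} $\Psi$ is a smooth family of tensor fields $\Psi [\tau]$ on $\mc{S}$, $0 \leq \tau \leq \delta$.
We fix a family $\gamma$ of metrics, and we call it \emph{static} if it does not depend on $t$.
The operators and norms of Section \ref{sec.geom} are applied to $\Psi [\tau]$ on the \emph{leaf} $(\mc{S}, \gamma [\tau])$.

For a norm $X$ on the leaves, $\| \Psi \|_{ L^p_t X }$ is the $L^p$-norm of $\tau \mapsto \| \Psi [\tau] \|_X$.
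We write $L^{p,q}_{t,x} = L^p_t L^q_x$ and
\[ \| \Psi \|_{ B^{a,p,s} } = \big\| ( 2^{sn} \| P_n \Psi \|_{ L^{p,2}_{t,x} } )_n \big\|_{ \ell^a } \text{.} \]
This is the $B^{a,p,s}_{\ell,t,x}$-norm of \cite{shao}.

We will repeatedly sum dyadic estimates in the following way.
Suppose that a linear operator $T$, continuous on smooth fields, satisfies
\begin{equation} \label{eq.dyadic} \| P_n T P_m \Psi \|_{ L^{p,2}_{t,x} } \lesssim \Lambda \min ( 2^{n-m}, 2^{ \sigma (m-n) } ) \| P_m \Psi \|_{ L^{q,2}_{t,x} } \end{equation}
for some $\sigma > 0$, where the two sides may refer to different metrics.
Then
\begin{equation} \label{eq.sum} \| T \Psi \|_{ B^{a,p,s} } \lesssim \Lambda \| \Psi \|_{ B^{a,q,s} } \text{,} \qquad -1 < s < \sigma \text{.} \end{equation}
Indeed, after writing $\Psi = \sum_m P_m \Psi$, this is Young's inequality for convolution with the sequence $2^{sj} \min ( 2^j, 2^{-\sigma j} )$, which is summable over $j \in \Z$.

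\subsection{Product Estimates}

The hypothesis \ass{R1}{} of \cite[Thm. 3.6]{shao} includes \ass{r0}{} on every leaf.
That theorem is therefore contained in the cases $p_1 = \infty$ of \eqref{eq.prod} and $s_1 = s_2$ of \eqref{eq.prod_sob} below.

\begin{theorem} \label{thm.prod}
Assume every leaf satisfies \ass{s}{C}.
Let $|s| < 1$ and $p^{-1} = p_1^{-1} + p_2^{-1}$.
Then, for all horizontal fields $\Phi$ and $\Psi$,
\begin{equation} \label{eq.prod} \| \Phi \otimes \Psi \|_{ B^{a,p,s} } \lesssim \| \Phi \|_{ L^{p_1}_t \mc{A} } \| \Psi \|_{ B^{a,p_2,s} } \text{.} \end{equation}
If $s_1, s_2 < 1$ and $s_1 + s_2 = 1 + s$, then also
\begin{equation} \label{eq.prod_sob} \| \Phi \otimes \Psi \|_{ B^{1,p,s} } \lesssim \| \Phi \|_{ B^{2,p_1,s_1} } \| \Psi \|_{ B^{2,p_2,s_2} } \text{.} \end{equation}
\end{theorem}

\begin{proof}
The adjoint of $F \mapsto \Phi [\tau] \otimes F$ is a contraction with $\Phi [\tau]$, so Lemma \ref{thm.ortho} applies on each leaf with $\Lambda \lesssim \| \Phi [\tau] \|_{ \mc{A} }$.
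H\"older's inequality in $t$ gives \eqref{eq.dyadic} with $\sigma = 1$, and \eqref{eq.prod} follows.

For $n \leq m$, we obtain from \eqref{eq.prod} and \eqref{eq.bernstein} that
\[ \| P_n \Phi \otimes P_m \Psi \|_{ B^{1,p,s} } \lesssim 2^{n + sm} \| P_n \Phi \|_{ L^{p_1,2}_{t,x} } \| P_m \Psi \|_{ L^{p_2,2}_{t,x} } \text{.} \]
Here $n + sm = s_1 n + s_2 m - (1 - s_1)(m - n)$.
For $n > m$, exchange the two factors.
With $\varepsilon = 1 - \max (s_1, s_2) > 0$, we have in both cases
\begin{equation} \label{eq.prod_dyadic} \| P_n \Phi \otimes P_m \Psi \|_{ B^{1,p,s} } \lesssim 2^{ -\varepsilon |n-m| } \cdot 2^{s_1 n} \| P_n \Phi \|_{ L^{p_1,2}_{t,x} } \cdot 2^{s_2 m} \| P_m \Psi \|_{ L^{p_2,2}_{t,x} } \text{.} \end{equation}
The matrix $2^{ -\varepsilon |n-m| }$ is bounded on $\ell^2$, so summing proves \eqref{eq.prod_sob}.
\end{proof}

Taking everything independent of $t$ and $p = \infty$ gives the same estimates on a single surface.

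\section{Covariant Evolution} \label{sec.cfol}

\subsection{Parallel Transport}

Let $\partial_t$ denote the ordinary derivative of a family of tensors on $\mc{S}$.
The \emph{second fundamental form} and its curl are
\[ k = \tfrac{1}{2} \partial_t \gamma \text{,} \qquad \mf{C}_{abc} = \nabla_b k_{ac} - \nabla_c k_{ab} \text{.} \]
Let $\nabla_t$ be the derivation on horizontal fields which commutes with traces, equals $\partial_t$ on scalars, and acts on $1$-forms by $\nabla_t \Psi_a = \partial_t \Psi_a - k_a{}^b \Psi_b$.
It annihilates $\gamma$ and its volume form.
A field is $t$\emph{-parallel} if $\nabla_t \Psi = 0$.
The \emph{covariant integral} $\cint_0^t \Psi$ is the field which vanishes at $t = 0$ and whose $\nabla_t$-derivative is $\Psi$.

The Christoffel symbols vary by $\partial_t \Gamma^c_{ab} = \nabla_a k_b{}^c + \mf{C}_{ab}{}^c$.
For a $1$-form, this gives $[ \nabla_t, \nabla_a ] \Psi_b = - k_a{}^c \nabla_c \Psi_b - \mf{C}_{ab}{}^c \Psi_c$.
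By the Leibniz rule, in any rank,
\begin{equation} \label{eq.comm} [ \nabla_t, \nabla_a ] \Psi = - k_a{}^c \nabla_c \Psi + ( \mf{C} \ast \Psi )_a \text{,} \end{equation}
where the last term is absent for scalars.

Let $U_\tau F$ be the value at $t = \tau$ of the $t$-parallel field equal to $F$ at $t = 0$.
Then $U_\tau$ is a pointwise isometry from $\gamma [0]$ to $\gamma [\tau]$, and it respects tensor products and contractions.
We set
\[ \widehat{\Psi} [\tau] = U_\tau^{-1} ( \Psi [\tau] ) \text{,} \]
and \emph{we always measure $\widehat{\Psi}$ with the static metric $\gamma [0]$}.
The map $\Psi \mapsto \widehat{\Psi}$ preserves initial values, and it turns $\nabla_t$ and $\cint_0^t$ into the ordinary derivative and integral.

\subsection{Propagation of Regularity}

In the norm $L^{q,p}_{x,t}$, one first takes the $L^p$-norm of $|\Psi|$ in $t$, and then the $L^q$-norm over $(\mc{S}, \gamma [0])$.
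We say that $\gamma$ satisfies \ass{F}{C,B} if $\gamma [0]$ satisfies \ass{s}{C}, and if for some field $\Theta$ with $\nabla_t \Theta = \mf{C}$,
\[ \| k \|_{ L^{\infty,1}_{x,t} } + \| \nabla \trace k \|_{ L^{2,1}_{x,t} } + \| \Theta \|_{ L^{4,\infty}_{x,t} } \leq B \text{.} \]

\begin{remark}
The condition \ass{F1}{} of \cite{shao} consists of bounds for these three quantities, together with a strengthening \ass{r1}{} of \ass{r0}{} on the initial leaf.
It therefore implies \ass{F}{}.
The $L^{q,p}_{x,t}$-norms in \cite{shao} carry a power of the Jacobian $\mc{J}$ below, but $\mc{J} \simeq 1$ by the bound on $k$ alone.
\end{remark}

\begin{proposition} \label{thm.static}
Assume \ass{F}{C,B}.
Then every leaf satisfies \ass{s}{C^\prime}, with $C^\prime$ depending only on $C$ and $B$.
Moreover, $\| \Psi \|_X \simeq \| \widehat{\Psi} \|_X$ whenever $X$ is one of
\[ L^{p,q}_{t,x} \text{,} \qquad L^{q,p}_{x,t} \text{,} \qquad L^p_t H^1_x \text{,} \qquad B^{a,p,s} \quad ( |s| < 1 ) \text{.} \]
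\end{proposition}

\begin{proof}
Integrating $\partial_t \gamma = 2k$ gives $e^{-2B} \gamma [0] \leq \gamma [\tau] \leq e^{2B} \gamma [0]$.
This proves the first claim and the comparison of the Lebesgue norms.
The area element of $\gamma [\tau]$ is $\mc{J} [\tau]$ times that of $\gamma [0]$, where $\mc{J} = \exp \cint_0^t \trace k$.
Since the metrics are comparable, $| \nabla \mc{J} | \lesssim \int_0^\delta | \nabla \trace k | \, dt$.
Hence, with respect to any of them,
\begin{equation} \label{eq.jac} \| \mc{J} [\tau] \|_{ \mc{A} } + \| \mc{J} [\tau]^{-1} \|_{ \mc{A} } \lesssim 1 \text{.} \end{equation}

If $\Psi$ is $t$-parallel, then $|\Psi|$ does not depend on $t$, and \eqref{eq.comm} becomes
\[ \nabla_t ( \nabla \Psi - \Theta \ast \Psi ) = k \ast \nabla \Psi \text{.} \]
By Gr\"onwall's inequality, at each point of $\mc{S}$ and for any two times $\tau, \tau^\prime$,
\[ | \nabla \Psi [\tau] | \lesssim | \nabla \Psi [\tau^\prime] | + | \Psi [\tau^\prime] | \sup_t | \Theta | \text{.} \]
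H\"older's inequality and \eqref{eq.L4} now give $\| \Psi [\tau] \|_{ H^1_x } \lesssim \| \Psi [\tau^\prime] \|_{ H^1_x }$.
Thus $U_\tau$ and $U_\tau^{-1}$ are uniformly bounded on $H^1_x$, which settles the case $X = L^p_t H^1_x$.

Being pointwise isometries, these maps are then bounded on $\mc{A}$ as well.
By \eqref{eq.jac}, so are their adjoints $\mc{J} [\tau] U_\tau^{-1}$ and $\mc{J} [\tau]^{-1} U_\tau$.
Lemma \ref{thm.ortho} gives \eqref{eq.dyadic}, with $\sigma = 1$ and $q = p$, for $\Psi \mapsto \widehat{\Psi}$ and its inverse.
The Besov comparison follows from \eqref{eq.sum}.
\end{proof}

\section{Reduction to a Static Metric} \label{sec.thm}

The estimates in this section involve the norms
\begin{align*}
\| \Phi \|_{ \mc{M} } &= \| \nabla \Phi \|_{ L^{2,2}_{t,x} } + \| \Phi \|_{ L^{\infty,2}_{x,t} } \text{,} \\
\| \Phi \|_{ \mc{E} } &= \| \nabla_t \Phi \|_{ L^{2,2}_{t,x} } + \| \nabla \Phi \|_{ L^{2,2}_{t,x} } + \| \Phi \|_{ L^{2,2}_{t,x} } + \| \Phi [0] \|_{ H^{1/2}_x } \text{.}
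\end{align*}
Under \ass{F}{}, the $\mc{M}$-norm controls the $L^2_t H^1_x$-norm, since the area is bounded.
Proposition \ref{thm.static} thus shows that both norms are comparable for $\Phi$ and $\widehat{\Phi}$.
Consequently, \emph{Theorems \ref{thm.nint} and \ref{thm.int} need only be proved for static $\gamma$}.
In that case, $\nabla_t = \partial_t$ commutes with $\nabla$ and with $P_n$.

\subsection{Static Estimates}

We first repeat the argument of Lemma \ref{thm.ortho} with an integral in time.

\begin{lemma} \label{thm.trilinear}
Let $\gamma$ be static and satisfy \ass{s}{C}.
Let $F$ be independent of $t$, with frequency $2^m$, and let $G \in L^{2,2}_{t,x}$ have frequency $2^n$ on each leaf.
Then any scalar contraction $\Phi \ast F \ast G$ obeys
\[ \Big| \int_0^\delta \int_{ \mc{S} } \Phi \ast F \ast G \, d\omega \, dt \Big| \lesssim 2^{ -|n-m| } \| \Phi \|_{ \mc{M} } \| F \|_{ L^2_x } \| G \|_{ L^{2,2}_{t,x} } \text{.} \]
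\end{lemma}

\begin{proof}
The Leibniz rule and H\"older's inequality give
\begin{align*}
\| \Phi \ast F \|_{ L^2_t H^1_x } &\lesssim \| \nabla \Phi \|_{ L^{2,2}_{t,x} } \| F \|_{ L^\infty_x } + \| \Phi \|_{ L^{\infty,2}_{x,t} } \| F \|_{ H^1_x } \text{,} \\
\Big\| \int_0^\delta \Phi \ast G \, dt \Big\|_{ H^1_x } &\lesssim \| \nabla \Phi \|_{ L^{2,2}_{t,x} } \| G \|_{ L^{2,\infty}_{t,x} } + \| \Phi \|_{ L^{\infty,2}_{x,t} } \| G \|_{ L^2_t H^1_x } \text{.}
\end{align*}
By \eqref{eq.bernstein}, the right-hand sides are bounded by $2^m \| \Phi \|_{ \mc{M} } \| F \|_{ L^2_x }$ and $2^n \| \Phi \|_{ \mc{M} } \| G \|_{ L^{2,2}_{t,x} }$.
If $m \leq n$, pair the first field with $G \in L^2_t H^{-1}_x$.
Otherwise, pair the second with $F \in H^{-1}_x$.
\end{proof}

Next, still for static $\gamma$, set
\[ e_n (\Phi) = \| \partial_t P_n \Phi \|_{ L^{2,2}_{t,x} } + 2^n \| P_n \Phi \|_{ L^{2,2}_{t,x} } + 2^{n/2} \| P_n \Phi \|_{ L^{\infty,2}_{t,x} } \text{.} \]
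By the fundamental theorem of calculus,
\[ \| P_n \Phi \|_{ L^{\infty,2}_{t,x} }^2 \leq \| P_n \Phi [0] \|_{ L^2_x }^2 + 2 \| \partial_t P_n \Phi \|_{ L^{2,2}_{t,x} } \| P_n \Phi \|_{ L^{2,2}_{t,x} } \text{.} \]
Multiplying by $2^n$, summing, and using $B^{2,s} = H^s_x$, we obtain
\begin{equation} \label{eq.envelope} \| \Phi \|_{ B^{2,\infty,1/2} }^2 \leq \sum_n e_n (\Phi)^2 \lesssim \| \Phi \|_{ \mc{E} }^2 \text{.} \end{equation}

\subsection{Non-Integrated Product Estimates}

\begin{theorem} \label{thm.nint}
Assume \ass{F}{C,B}.
If $|s| < 1$ and $\Psi$ is $t$-parallel, then
\begin{equation} \label{eq.nint_par} \| \Phi \otimes \Psi \|_{ B^{a,2,s} } \lesssim \| \Phi \|_{ \mc{M} } \| \Psi [0] \|_{ B^{a,s} } \text{.} \end{equation}
For arbitrary horizontal fields $\Phi$ and $\Psi$,
\begin{equation} \label{eq.nint_ex} \| \Phi \otimes \Psi \|_{ B^{1,\infty,0} } \lesssim \| \Phi \|_{ \mc{E} } \| \Psi \|_{ \mc{E} } \text{.} \end{equation}
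\end{theorem}

\begin{proof}
Let $\gamma$ be static.
By duality, Lemma \ref{thm.trilinear} with $F = P_m \Psi [0]$ gives
\[ \| P_n ( \Phi \otimes P_m \Psi [0] ) \|_{ L^{2,2}_{t,x} } \lesssim 2^{ -|n-m| } \| \Phi \|_{ \mc{M} } \| P_m \Psi [0] \|_{ L^2_x } \text{.} \]
Summing as in \eqref{eq.sum} proves \eqref{eq.nint_par}.
For \eqref{eq.nint_ex}, combine \eqref{eq.envelope} with \eqref{eq.prod_sob}, taking $s_1 = s_2 = 1/2$ and $p = \infty$.
\end{proof}

\subsection{Integrated Product Estimates}

\begin{theorem} \label{thm.int}
Assume \ass{F}{C,B}, and let $|s| < 1$.
For all horizontal fields $\Phi$ and $\Psi$,
\begin{align}
\label{eq.int_out} \| \cint_0^t ( \Phi \otimes \Psi ) \|_{ B^{a,\infty,s} } &\lesssim \| \Phi \|_{ \mc{M} } \| \Psi \|_{ B^{a,2,s} } \text{,} \\
\label{eq.int_in} \| \Phi \otimes \cint_0^t \Psi \|_{ B^{a,2,s} } &\lesssim \| \Phi \|_{ \mc{M} } \| \Psi \|_{ B^{a,1,s} } \text{,} \\
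\label{eq.int_ex} \| \cint_0^t ( \nabla_t \Phi \otimes \Psi ) \|_{ B^{1,\infty,0} } &\lesssim \| \Phi \|_{ \mc{E} } \| \Psi \|_{ \mc{E} } \text{.}
\end{align}
\end{theorem}

\begin{proof}
Let $\gamma$ be static.
For the first two estimates, it suffices to verify \eqref{eq.dyadic} with $\sigma = 1$ and $\Lambda = \| \Phi \|_{ \mc{M} }$.
For \eqref{eq.int_out}, test $\int_0^\tau \Phi \otimes P_n \Psi \, dt$ against a field $F$ of frequency $2^m$, and apply Lemma \ref{thm.trilinear} with $G = \mathbf{1}_{[0,\tau]} P_n \Psi$.
For \eqref{eq.int_in}, test against a field $G$ of frequency $2^n$:
\[ \int_0^\delta ( \Phi \otimes \cint_0^t P_m \Psi, G ) \, dt = \int_0^\delta \int_0^\delta ( \Phi \otimes P_m \Psi [\tau], \mathbf{1}_{[\tau,\delta]} G ) \, dt \, d\tau \text{.} \]
Then apply Lemma \ref{thm.trilinear} to the inner integral, with $F = P_m \Psi [\tau]$.

For \eqref{eq.int_ex}, write $\Phi_n = P_n \Phi$ and $\Psi_m = P_m \Psi$.
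By \eqref{eq.envelope}, it suffices to show
\begin{equation} \label{eq.int_dyadic} \| \cint_0^t ( \partial_t \Phi_n \otimes \Psi_m ) \|_{ B^{1,\infty,0} } \lesssim 2^{ -|n-m|/2 } e_n (\Phi) e_m (\Psi) \text{.} \end{equation}
The $L^2_t \mc{A}$-norm controls the $\mc{M}$-norm, so $\| \partial_t \Phi_n \|_{ \mc{M} } \lesssim 2^n e_n (\Phi)$ by \eqref{eq.bernstein}.
Also $\| \Psi_m \|_{ B^{1,2,0} } \lesssim 2^{-m} e_m (\Psi)$.
If $n \leq m$, then \eqref{eq.int_dyadic} follows from \eqref{eq.int_out}.
If $n > m$, we integrate by parts:
\[ \cint_0^t ( \partial_t \Phi_n \otimes \Psi_m ) = \Phi_n \otimes \Psi_m - ( \Phi_n \otimes \Psi_m ) [0] - \cint_0^t ( \Phi_n \otimes \partial_t \Psi_m ) \text{.} \]
The last term falls under the previous case, with the factors exchanged.
The other two are bounded by \eqref{eq.prod_dyadic}, with $s_1 = s_2 = 1/2$ and $p = \infty$.
\end{proof}

\subsection{The Sharp Trace Theorem}

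We say that a metric $h$ satisfies \ass{b}{C} if every scalar $\phi$ obeys the Bochner inequality
\[ \| \nabla^2 \phi \|_{ L^2_x } \leq C ( \| \lapl \phi \|_{ L^2_x } + \| \nabla \phi \|_{ L^2_x } ) \text{.} \]

\begin{remark}
This follows from the condition \ass{r1}{} of \cite{shao}, which provides, on each chart of \ass{r0}{}, an orthonormal frame whose connection form $\theta_i$ is bounded in $L^4_x$.
Indeed, $d \theta_i = \pm \mc{K} \omega$, so Stokes' theorem and \eqref{eq.L4} give
\[ \Big| \int_{ \mc{S} } \mc{K} |F|^2 d\omega \Big| \leq \sum_i \int_{ \mc{S} } | \nabla ( \eta_i |F|^2 ) | | \theta_i | \, d\omega \lesssim \| F \|_{ H^1_x } \| F \|_{ L^4_x } \lesssim \| F \|_{ H^1_x }^{3/2} \| F \|_{ L^2_x }^{1/2} \text{.} \]
Take $F = \nabla \phi$, insert this into the Bochner identity
\[ \| \nabla^2 \phi \|_{ L^2_x }^2 = \| \lapl \phi \|_{ L^2_x }^2 - \int_{ \mc{S} } \mc{K} | \nabla \phi |^2 d\omega \text{,} \]
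and absorb the second derivatives on the right by Young's inequality.
\end{remark}

\begin{lemma} \label{thm.embed}
If $h$ satisfies \ass{s}{C} and \ass{b}{C}, then every tensor field $F$ obeys
\[ \| F \|_{ L^\infty_x } \lesssim \| \nabla F \|_{ B^{1,0} } + \| F \|_{ L^2_x } \text{.} \]
\end{lemma}

\begin{proof}
Consider first a scalar $\phi$.
For $n \geq 0$, let $\chi = (-\lapl)^{-1} P_n^2 \phi$.
Then
\[ \| \nabla \chi \|_{ H^1_x } \lesssim \| P_n \phi \|_{ L^2_x } \text{,} \qquad \| \nabla \chi \|_{ H^{-1}_x } \lesssim \| \chi \|_{ L^2_x } \lesssim 4^{-n} \| P_n \phi \|_{ L^2_x } \text{,} \]
the first bound being \ass{b}{}.
Using the better of the two in each term of the identity $\| P_n \phi \|_{ L^2_x }^2 = \sum_m ( P_m \nabla \phi, \nabla \chi )$, we find
\[ 2^n \| P_n \phi \|_{ L^2_x } \lesssim \sum_m 2^{ -|n-m| } \| P_m \nabla \phi \|_{ L^2_x } \text{.} \]
The scalar case follows, since $\| \phi \|_{ L^\infty_x } \lesssim \| \phi \|_{ L^2_x } + \sum_{n \geq 0} 2^n \| P_n \phi \|_{ L^2_x }$ by \eqref{eq.bernstein}.

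For a tensor $F$, put $R = \| \nabla F \|_{ B^{1,0} } + \| F \|_{ L^2_x }$.
The scalar case for $|F|^2$, together with \eqref{eq.prod} for $\nabla |F|^2 = 2 \langle F, \nabla F \rangle$, gives
\[ \| F \|_{ L^\infty_x }^2 \lesssim \| F \|_{ \mc{A} } R \lesssim ( R + \| F \|_{ L^\infty_x } ) R \text{.} \]
Hence $\| F \|_{ L^\infty_x } \lesssim R$.
\end{proof}

The hypothesis \ass{F2}{} of \cite[Thm. 5.7]{shao} includes \ass{F1}{} and the bound on $\nabla k$ below.
By the last remark, it implies all the assumptions of the next theorem.

\begin{theorem} \label{thm.trace}
Assume that \ass{F}{C,B} holds, that $\gamma [0]$ satisfies \ass{b}{C}, and that $\| \nabla k \|_{ L^{2,1}_{x,t} } \leq B$.
If $\nabla \Psi = \nabla_t \Psi_1 + \Psi_2$, then
\[ \| \Psi \|_{ L^{\infty,2}_{x,t} } \lesssim ( 1 + \| k \|_{ L^{2,\infty}_{x,t} } ) ( \| \Psi \|_{ \mc{E} } + \| \Psi_1 \|_{ \mc{E} } + \| \Psi_2 \|_{ B^{1,2,0} } ) \text{.} \]
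\end{theorem}

\begin{proof}
Call the left-hand side $L$, and the two factors on the right $\kappa$ and $R$.
Define a horizontal field $Z$ by
\[ \nabla_t Z_a{}^b = Z_a{}^c k_c{}^b \text{,} \qquad Z [0] = \mathrm{Id} \text{.} \]
Gr\"onwall's inequality gives $|Z| \lesssim 1$, and thus $| \nabla_t Z | \lesssim |k|$.
By \eqref{eq.comm}, we have $| \nabla_t \nabla Z | \lesssim |k| | \nabla Z | + | \nabla k |$.
Since $\nabla Z [0] = 0$, Gr\"onwall's inequality also gives $\| \nabla Z \|_{ L^{2,\infty}_{x,t} } \lesssim 1$.
Moreover, tensoring with $\mathrm{Id}$ commutes with $\lapl$, and hence is bounded on $H^{1/2}_x$.
Therefore
\begin{equation} \label{eq.ZPsi} \| Z \otimes \Psi \|_{ \mc{E} } + \| Z \otimes \Psi \|_{ \mc{M} } \lesssim R + \kappa L \text{.} \end{equation}

Let $\phi [\tau] = \int_\tau^\delta | \Psi |^2 dt$, so that $\| \phi [0] \|_{ L^\infty_x } = L^2$ and $\| \phi [0] \|_{ L^2_x } \lesssim L R$.
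By \eqref{eq.comm},
\[ \nabla_t ( Z_a{}^b \nabla_b \phi ) = - Z_a{}^b \nabla_b | \Psi |^2 = \big( ( \nabla_t \Psi_1 + \Psi_2 ) \ast ( Z \otimes \Psi ) \big)_a \text{.} \]
Since $\phi [\delta] = 0$, the covariant integral of the left-hand side equals $- U_\delta ( \nabla \phi [0] )$ at $t = \delta$.
By Proposition \ref{thm.static}, \eqref{eq.int_out}, \eqref{eq.int_ex}, and \eqref{eq.ZPsi},
\[ \| \nabla \phi [0] \|_{ B^{1,0} } \lesssim \big\| \cint_0^t \big( ( \nabla_t \Psi_1 + \Psi_2 ) \ast ( Z \otimes \Psi ) \big) \big\|_{ B^{1,\infty,0} } \lesssim R ( R + \kappa L ) \text{.} \]
Lemma \ref{thm.embed}, applied to $\phi [0]$, now gives $L^2 \lesssim R^2 + \kappa L R$.
Hence $L \lesssim \kappa R$.
\end{proof}

\section{Weakly Spherical Foliations} \label{sec.curv}

We say that $h$ satisfies \ass{w}{C,D} if it satisfies \ass{s}{C}, and if for some function $f$,
\[ C^{-1} \leq f \leq C \text{,} \qquad \| \mc{K} - f \|_{ H^{-1/2}_x } \leq D \text{.} \]

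\begin{remark}
The elliptic theorems of \cite{shao} assume \ass{R1}{} and a condition \ass{K}{C,D}.
On each leaf, the latter gives $\mc{K} - f = \diver V + W$, with $f$ as above and $\| V \|_{ H^{1/2}_x } + \| W \|_{ L^2_x } \lesssim D$.
The divergence is bounded from $H^1_x$ to $L^2_x$ and from $L^2_x$ to $H^{-1}_x$, so
\[ 2^{-n/2} \| P_n \diver P_m V \|_{ L^2_x } \lesssim 2^{ -|n-m|/2 } \, 2^{m/2} \| P_m V \|_{ L^2_x } \text{.} \]
Summing gives $\| \diver V \|_{ H^{-1/2}_x } \lesssim D$.
Thus every leaf satisfies \ass{w}{C^\prime,D^\prime}, with $C^\prime \lesssim 1$ and $D^\prime \lesssim D$.
\end{remark}

The rough part of the curvature enters our proofs through a single inequality.
Under \ass{w}{C,D}, for any $\sigma \in (0, 1/2)$ and any scalar contraction $F \ast G$,
\begin{equation} \label{eq.curv} \Big| \int_{ \mc{S} } ( \mc{K} - f ) \, F \ast G \, d\omega \Big| \leq D \| F \ast G \|_{ H^{1/2}_x } \lesssim D \| F \|_{ H^1_x } \| G \|_{ H^{1-\sigma}_x } \text{.} \end{equation}
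The last step is \eqref{eq.prod_sob}, with $s = 1/2$, $s_1 = 1/2 + \sigma$, and $s_2 = 1 - \sigma$.

\subsection{Hodge Elliptic Estimates}

The Hodge operator $\mc{D}_1$ maps $1$-forms to complex functions, which we view as pairs of real functions.
The operator $\mc{D}_2$ maps symmetric traceless $2$-tensors to $1$-forms.
They are given by
\[ \mc{D}_1 X = \nabla^a X_a - i \omega^{ab} \nabla_a X_b \text{,} \qquad ( \mc{D}_2 X )_a = \nabla^b X_{ab} \text{.} \]
With their $L^2_x$-adjoints, they satisfy the standard identities \cite[Ch. 2]{chr_kl}
\begin{equation} \label{eq.hodge}
\begin{aligned}
\mc{D}_1^\ast \mc{D}_1 &= - \lapl + \mc{K} \text{,} &\qquad \mc{D}_1 \mc{D}_1^\ast &= - \lapl \text{,} \\
2 \mc{D}_2^\ast \mc{D}_2 &= - \lapl + 2 \mc{K} \text{,} &\qquad 2 \mc{D}_2 \mc{D}_2^\ast &= - \lapl - \mc{K} \text{.}
\end{aligned}
\end{equation}
Below, $\mc{D}$ is any one of $\mc{D}_1, \mc{D}_2, \mc{D}_1^\ast, \mc{D}_2^\ast$.
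For a $1$-form $F$ with values in the bundle on which $\mc{D}$ acts, we also use the divergence-curl operator
\[ Q F = ( \nabla^a F_a, \, \omega^{ab} \nabla_a F_b ) \text{.} \]

\begin{lemma} \label{thm.garding}
Assume \ass{w}{C,D}, with $D$ sufficiently small in terms of $C$.
If $T$ is one of $\mc{D}$, $Q$, $Q^\ast$, then
\begin{equation} \label{eq.garding} \| F \|_{ H^1_x } \lesssim \| T F \|_{ L^2_x } + \| F \|_{ L^2_x } \text{.} \end{equation}
If $T$ is $\mc{D}_1$ or $\mc{D}_2$, the last term can be omitted.
\end{lemma}

\begin{proof}
Each of these operators satisfies, with $c = 1$ or $c = 2$, an identity
\[ c \| T F \|_{ L^2_x }^2 = \| \nabla F \|_{ L^2_x }^2 + \int_{ \mc{S} } \mc{K} \, F \ast F \, d\omega \text{.} \]
For $\mc{D}$, this is \eqref{eq.hodge}.
For $Q$ and $Q^\ast$, integrate by parts in the last terms of
\begin{align*}
| Q F |^2 &= | \nabla F |^2 + \omega^{ab} \omega^{cd} \langle \nabla_a F_c, \nabla_b F_d \rangle \text{,} \\
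| Q^\ast (G, G^\prime) |^2 &= | \nabla G |^2 + | \nabla G^\prime |^2 + 2 \omega^{ab} \langle \nabla_a G^\prime, \nabla_b G \rangle \text{,}
\end{align*}
and use the Ricci identity, by which $\omega^{ab} \nabla_a \nabla_b$ is $\mc{K}$ times a parallel bundle map.

Now split $\mc{K} = f + ( \mc{K} - f )$.
By \eqref{eq.curv} with $\sigma = 1/4$, the second part contributes $O ( D \| F \|_{ H^1_x }^2 )$, which can be absorbed.
The first contributes $O ( \| F \|_{ L^2_x }^2 )$.
For $\mc{D}_1$ and $\mc{D}_2$, this contribution is at least $C^{-1} \| F \|_{ L^2_x }^2$, by the signs in \eqref{eq.hodge}.
\end{proof}

As in \cite{shao}, we let $\mc{D}^{-1} \xi$ be the unique $X \perp \ker \mc{D}$ for which $\mc{D} X$ is the orthogonal projection of $\xi$ to the range of $\mc{D}$.
Thus $\xi - \mc{D} X \in \ker \mc{D}^\ast$, and the adjoint of $\mc{D}^{-1}$ is $( \mc{D}^\ast )^{-1}$.
By Lemma \ref{thm.garding}, $\mc{D}_1^{-1}$ and $\mc{D}_2^{-1}$ are bounded on $L^2_x$, and hence so are their adjoints.
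Applying \eqref{eq.garding} and then taking adjoints again, we obtain for all four operators
\begin{equation} \label{eq.inverse} \| \mc{D}^{-1} \xi \|_{ H^1_x } \lesssim \| \xi \|_{ L^2_x } \text{,} \qquad \| \mc{D}^{-1} \xi \|_{ L^2_x } \lesssim \| \xi \|_{ H^{-1}_x } \text{.} \end{equation}

\subsection{Besov-Elliptic Estimates}

\begin{lemma} \label{thm.ell_dyadic}
Under the assumptions of Lemma \ref{thm.garding}, let $\xi$ have frequency $2^m$, and let $\sigma \in (0, 1/2)$.
Then
\[ \| P_n \nabla \mc{D}^{-1} \xi \|_{ L^2_x } \lesssim \min ( 2^{n-m}, 2^{ \sigma (m-n) } ) \| \xi \|_{ L^2_x } \text{.} \]
If $\mc{D} = \mc{D}_1^\ast$, this also holds with $\sigma = 1$.
\end{lemma}

\begin{proof}
Normalize $\| \xi \|_{ L^2_x } = 1$, and let $X = \mc{D}^{-1} \xi$.
By \eqref{eq.inverse},
\[ \| P_n \nabla X \|_{ L^2_x } \lesssim 2^n \| \nabla X \|_{ H^{-1}_x } \lesssim 2^n \| X \|_{ L^2_x } \lesssim 2^{n-m} \text{.} \]
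It remains to treat $n > m$.

The field $\xi - \mc{D} X$ lies in $\ker \mc{D}^\ast$ and has $L^2_x$-norm at most $1$, so it is bounded in $H^1_x$ by \eqref{eq.garding}.
Hence $\| \mc{D} X \|_{ H^1_x } \lesssim 2^m$.
By \eqref{eq.hodge} and the Ricci identity,
\[ Q \nabla X = ( \lapl X, \, \omega^{ab} \nabla_a \nabla_b X ) = G + \mc{K} Y \text{,} \]
where $G = ( - c \, \mc{D}^\ast \mc{D} X, 0 )$ with $c \in \{ 1, 2 \}$, and $Y$ is the image of $X$ under a parallel bundle map.
In particular, $\| G \|_{ L^2_x } \lesssim 2^m$ and $\| Y \|_{ H^1_x } \lesssim \| X \|_{ H^1_x } \lesssim 1$.
If $\mc{D} = \mc{D}_1^\ast$, then $Y = 0$.

We test $\nabla X$ against a field $F$ of frequency $2^n$ with $\| F \|_{ L^2_x } = 1$.
The operator $I + Q^\ast Q$ is elliptic and positive, so we can write
\[ F = u + Q^\ast v \text{,} \qquad v = Q u \text{.} \]
By \eqref{eq.garding} for $Q$,
\[ \| u \|_{ L^2_x }^2 + \| v \|_{ L^2_x }^2 = (F, u) \lesssim 2^{-n} \| u \|_{ H^1_x } \lesssim 2^{-n} ( \| u \|_{ L^2_x } + \| v \|_{ L^2_x } ) \text{,} \]
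so $\| u \|_{ L^2_x } + \| v \|_{ L^2_x } \lesssim 2^{-n}$.
Since $Q^\ast v = F - u$, the estimate \eqref{eq.garding} for $Q^\ast$ gives $\| v \|_{ H^1_x } \lesssim 1$.
Therefore
\[ \| v \|_{ H^{1-\sigma}_x } \leq \| v \|_{ L^2_x }^\sigma \| v \|_{ H^1_x }^{1-\sigma} \lesssim 2^{-\sigma n} \text{.} \]
Finally,
\[ ( \nabla X, F ) = ( \nabla X, u ) + ( G + f Y, v ) + \int_{ \mc{S} } ( \mc{K} - f ) \langle Y, v \rangle \, d\omega \text{.} \]
The first two terms are $O ( 2^{m-n} )$.
The last is $O ( 2^{-\sigma n} )$ by \eqref{eq.curv}, and it vanishes when $\mc{D} = \mc{D}_1^\ast$.
\end{proof}

\begin{theorem} \label{thm.ell}
Assume every leaf of $(\mc{N}, \gamma)$ satisfies \ass{w}{C,D}, with $D$ sufficiently small in terms of $C$.
\begin{itemize}
\item Every horizontal field $\Psi$ obeys
\begin{equation} \label{eq.ell_embed} \| \Psi \|_{ L^{p,\infty}_{t,x} } \lesssim \| \nabla \Psi \|_{ B^{1,p,0} } + \| \Psi \|_{ L^{p,2}_{t,x} } \text{.} \end{equation}

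\item Let $\mc{D}$ be one of $\mc{D}_1, \mc{D}_2, \mc{D}_1^\ast, \mc{D}_2^\ast$, and let $\xi$ be a horizontal field with values in its target bundle.
If $-1 < s < 1/2$, then
\begin{equation} \label{eq.ell} \| \nabla \mc{D}^{-1} \xi \|_{ B^{a,p,s} } \lesssim \| \xi \|_{ B^{a,p,s} } \text{.} \end{equation}
For $\mc{D} = \mc{D}_1^\ast$, this holds for all $-1 < s < 1$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\mc{D}_1 \nabla \phi = \lapl \phi$, the estimate \eqref{eq.garding} shows that \ass{b}{} holds uniformly on the leaves.
Lemma \ref{thm.embed} and the triangle inequality in $L^p_t$ then give \eqref{eq.ell_embed}.

Next, apply Lemma \ref{thm.ell_dyadic} to $P_m \xi$ on each leaf, with an admissible $\sigma > s$, and take $L^p_t$-norms.
This gives \eqref{eq.dyadic} for $T = \nabla \mc{D}^{-1}$, and \eqref{eq.ell} follows from \eqref{eq.sum}.
\end{proof}

\end{document}
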